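# Empty real elliptic surfaces and their quotient 4-manifolds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A. Degtyarev and V. Kharlamov [DK1] showed that Enriques surfaces with a free anti-holomorphic involution form a single deformation class. The quotients are the Einstein 4-manifolds with $\pi_1=\mathbb Z/2\times\mathbb Z/2$ for which Hitchin's inequality [Hi] is an equality.

Their theorem is a case of the main question in the topology of real surfaces: does the diffeomorphism type of a real structure determine its deformation class? The answer is yes for rational, $K3$, and Enriques surfaces [DK2, Ni, DIK1], and no for surfaces of general type [KK]. Among minimal surfaces of special type, the elliptic ones are singled out in [DIK2] as the remaining case.

Here we treat surfaces with $b_1=0$ that are *empty*, i.e., have no real points.

**1.1. Main Theorem.** *Let $X$ and $X'$ be empty real surfaces with $b_1=0$, not of general type. If $X$ has Kodaira dimension one, assume that $p_g(X)$ is odd. Then $X$ and $X'$ are deformation equivalent if and only if they are equivariantly diffeomorphic.*

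The new case is Kodaira dimension one, where we list the deformation classes for every $p_g$. A real fiber of multiplicity $m$ has a *rotation number* $a/m\in\mathbb Q/\mathbb Z$, read from its normal bundle. These numbers and the obvious discrete data make up the *symbol* of the surface, defined in 2.3.

**1.2. Theorem.** *The symbol is a bijection from the set of deformation classes of minimal empty real surfaces with $b_1=0$ and Kodaira dimension one onto the set of all symbols.*

The rotation numbers are in general invisible both to the complex deformation class and to the homeomorphism type of the involution. Below, $\varphi$ is Euler's function.

**1.3. Corollary.** *Let $m\ge3$ be odd. The complex deformation class of simply connected minimal elliptic surfaces with $p_g=1$ and one multiple fiber, of multiplicity $m$, contains exactly $\varphi(m)/2$ deformation classes of empty real surfaces. Their quotients are homeomorphic to an Enriques surface and have diffeomorphic double coverings, but are pairwise non-diffeomorphic.*

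The proof of 1.2 combines the convexity argument of [DK1] with an orbifold version of the real Tate–Shafarevich group of [DIK2], where multiple fibers and confluence of singular fibers were excluded. Real logarithmic transformations were used in [FKV]; there the involutions are distinguished by the underlying complex surfaces.

The proof of 1.1 uses the real Seiberg–Witten invariants of Tian and Wang [TW], Nakamura [Na1, Na2], and Baraglia [Ba]. Each of these is defined only up to sign. We show that signs for different spin$^c$ structures can be compared, and that their second differences recover the rotation numbers. The comparison uses stable isomorphisms and automorphisms of Real bundles, as Georgieva and Zinger [GZ] and Crétois [Cr] do on curves. The resulting signs are those found for elliptic divisibility sequences in [SS].

For even $p_g$ the integer invariants are not available, and we do not know whether 1.1 holds.

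## 2. Preliminaries

The facts on complex elliptic surfaces used without proof are in [BPV] and [FM1].

### 2.1. Real surfaces and Real bundles

A *real surface* is a compact complex surface $X$ with an anti-holomorphic involution $\sigma$. Deformations of real surfaces are equivariant. Paths of parameters are taken piecewise real analytic.

An empty real surface of nonnegative Kodaira dimension is obtained from its minimal model, which is also empty, by successively blowing up pairs of conjugate points. The centers vary in a connected space. Hence its deformation class is determined by that of the minimal model and the number of pairs.

A *Real bundle* is a complex vector bundle with an antilinear involution covering $\sigma$. We often write tensor products as juxtaposition.

**2.1.1. Lemma.** *Let $b_1(X)=0$. A smooth line bundle has at most one Real structure up to isomorphism, and none if $\sigma$ has an antilinear lift with square $-1$. Every automorphism of a Real line bundle is homotopic to $\pm1$.*

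*Proof.* Every nowhere vanishing function has the form $e^h$. Put $h^\dagger=\overline{h\circ\sigma}$. Multiplying an antilinear lift by $e^h$ multiplies its square by $e^{h+h^\dagger}$. If this factor is $\pm1$, then $h+h^\dagger$ is a constant in $\pi i\mathbb Z$ fixed by $\dagger$, hence zero. The two lifts are then conjugate by $e^{h/2}$. Finally, if $e^h$ is Real, then $e^h=\pm e^{(h+h^\dagger)/2}$. ∎

### 2.2. Elliptic pencils

Until the end of Section 3, $X$ is a minimal empty real surface with $b_1=0$ and Kodaira dimension one. It has a unique elliptic pencil $\pi\colon X\to B\cong\mathbb{CP}^1$, which deforms with $X$. The involution descends to $B$, and $B_{\mathbb R}$ is a circle or empty.

Put $d=\chi(\mathcal O_X)=p_g+1$. The Real line bundle $\Lambda=R^1\pi_*\mathcal O_X$ has degree $-d$. Thus $d$ is even if $B_{\mathbb R}=\varnothing$. Otherwise the real part $\Lambda_{\mathbb R}\to B_{\mathbb R}$ is orientable exactly when $d$ is even.

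Let $F$ be a general fiber and $m_kF_k=\pi^*b_k$ the multiple fibers. Then
$$K_X=(d-2)F+\sum(m_k-1)F_k,\qquad d-2+\sum(1-1/m_k)>0.\tag{2.2.1}$$
The normal bundle $N_k=\mathcal O(F_k)|_{F_k}$ has order exactly $m_k$. The group $\pi_1(X)$ is the orbifold fundamental group of $B$ with points of order $m_k$ at the $b_k$.

Call $X$ *generic* if all $F_k$ are smooth and all other singular fibers are of type $\mathrm I_1$. No $\mathrm I_1$ fiber is real, since its node would be a real point.

### 2.3. The symbol

Let $X$ be generic and $F_k$ real. In suitable flat coordinates $(x,y)\in(\mathbb R/\mathbb Z)^2$ on $F_k$, one has $\sigma(x,y)=(x+\frac12,-y)$.

A Real holomorphic line bundle of degree zero on $F_k$ is flat, with trivial holonomy along $x$ and arbitrary holonomy along $y$. These bundles therefore form a circle group, whose tangent line is the real part of
$$H^1(\mathcal O_{F_k})=H^1(\mathcal O_{m_kF_k})=\Lambda_{b_k}.$$
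An orientation of $\Lambda_{\mathbb R}$ at $b_k$ identifies this circle with $\mathbb R/\mathbb Z$. Write $P_t$ for the bundle corresponding to $t$. The *rotation number* $\alpha_k$ is defined by $N_k=P_{\alpha_k}$. It has order $m_k$ and changes sign with the orientation.

Suppose there are $r$ real multiple fibers. Orient $\Lambda_{\mathbb R}$ over the universal covering of $B_{\mathbb R}$ and list the rotation numbers in order. This gives a sequence
$$\alpha_k\in(\mathbb Q/\mathbb Z)\smallsetminus0,\qquad \alpha_{k+r}=(-1)^d\alpha_k,\qquad k\in\mathbb Z,$$
which is empty if $r=0$. The *symbol* of $X$ consists of:

1. the integer $d\ge1$, and whether $B_{\mathbb R}$ is empty;
2. the multiplicities of the pairs of conjugate multiple fibers;
3. the number $r$ and the sequence $(\alpha_k)$, up to $k\mapsto\pm k+\mathrm{const}$ and a simultaneous change of sign.

An abstract *symbol* is any such collection satisfying the inequality in (2.2.1), with $d$ even and $r=0$ if $B_{\mathbb R}=\varnothing$.

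## 3. Models

### 3.1. Generic surfaces

**3.1.1. Proposition.** *The surface $X$ is deformation equivalent to a generic one.*

*Proof.* Suppose first that the $j$-invariant is constant and there is a fiber of type $\mathrm{IV}^*$, $\mathrm{III}^*$, or $\mathrm{II}^*$. This fiber is not real: it has a unique component meeting three others, and one of the three intersection points would be real.

The local Weierstrass equation is $y^2=x^3+t^4$, $x^3+t^3x$, or $x^3+t^5$, respectively. Replace the power $t^n$ by $t^n-\varepsilon$ and resolve simultaneously after a base change in $\varepsilon$, see [Br]. Over an annulus, the coordinate $(t^n-\varepsilon)^{1/n}$ identifies the new piece with the old one, so it can be glued into $X$. Do the conjugate operation at the conjugate fiber.

Thus we may assume that either $j$ is nonconstant, or all singular fibers have Euler characteristic at most $6$. In the second case there are at least $2d$ nonmultiple singular fibers.

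We claim that the Kuranishi space of $X$ is now smooth. Let $\xi\in H^0(\Omega^1_X\otimes K_X)=H^2(T_X)^*$. Then $\xi\wedge d\pi=0$:

- If $j$ is nonconstant, this holds because the conormal sequence of a general fiber does not split.
- If $j$ is constant, (2.2.1) identifies $\xi\wedge d\pi$ with a section of $\mathcal O_B(2d-2)$. It vanishes at each of the at least $2d$ nonmultiple singular fibers.

So $\xi$ is a section of $\pi^*K_B(R)\otimes K_X$, where $R=\sum_b(\pi^*b-(\pi^*b)_{\rm red})$. If $l$ is the number of multiple fibers, then $d+l\ge3$ and
$$h^2(T_X)=h^0(\mathcal O_B(d-4+l))=d-3+l.$$
Since $h^0(T_X)=0$ and $\chi(T_X)=-10d$, we get $h^1(T_X)=11d-3+l$.

By Moishezon [Mo], arbitrarily small complex deformations of $X$ are generic. Generic surfaces have $10d-2$ moduli for the Jacobian, $l$ for the positions of the multiple fibers, and $h^1(\Lambda)=d-1$ for the torsor. The total is $h^1(T_X)$, which proves the claim.

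The Kuranishi family is universal, so $\sigma$ extends to it. The real points of its smooth base do not all lie in the proper analytic subset of nongeneric surfaces. Emptiness is an open condition, and the proposition follows. ∎

### 3.2. Weierstrass data

The Jacobian $J$ of a generic $X$ has an equation $y^2=4x^3-g_2x-g_3$, where $g_2,g_3$ are Real sections of $\Lambda^{-4},\Lambda^{-6}$. Its discriminant $\Delta=g_2^3-27g_3^2$ has simple zeros. It is positive on $B_{\mathbb R}$, because the Jacobian of an empty curve of genus one has two real components.

Fix $B$ and $\Lambda$. A *configuration* is such a pair $(g_2,g_3)$ together with a $\sigma$-invariant collection of distinct marked points $b_k$, weighted by the $m_k$, at which $\Delta\ne0$.

**3.2.1. Lemma.** *Fix the weights of the conjugate pairs and the oriented cyclic sequence of labeled real marked points. The space of such configurations is nonempty and connected. For each of them, two vanishing cycles over a disc in $(B\smallsetminus B_{\mathbb R})/\sigma$ form a basis of the homology of the fiber.*

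*Proof.* Scaling $g_3$ to zero retracts the open set $\{\Delta>0\text{ on }B_{\mathbb R}\}$ onto the nonempty convex set $\{g_2>0\text{ on }B_{\mathbb R},\ g_3=0\}$.

At a nonreal point $b$, the 1-jets of $g_2,g_3$ can be prescribed arbitrarily. So the condition $\Delta(b)=\Delta'(b)=0$ has real codimension four, and pairs with a multiple zero of $\Delta$ have codimension at least two. Collisions involving nonreal marked points also have codimension two. This proves connectedness.

It suffices to check the last statement for one configuration. Take $g_2>0$ and a small $g_3$ with a common simple nonreal zero, and perturb the resulting cuspidal fiber. ∎

### 3.3. Torsors

Fix a configuration. Give $B$ orbifold points of order $m_k$ at the $b_k$, and let $\mathcal B$ be the quotient orbifold by $\sigma$. Its singular locus $Z$ consists of cone points and, if $B_{\mathbb R}\neq\varnothing$, a mirror circle $C$ with $r$ corners. Sheaves and cohomology are understood in the orbifold (equivariant) sense.

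Let $\mathcal J$ be the sheaf of holomorphic sections of $J$, pulled back to $\mathcal B$, and let $\mathcal H$ be its sheaf of periods. There is an exact sequence
$$0\to\mathcal H\to\Lambda\to\mathcal J\to0.$$

The normalized pull-back of $X$ to an orbifold chart has no multiple fibers, and its local sections form a $\mathcal J$-torsor. Conversely, a torsor defines an empty real surface with the given configuration precisely when each local group of $\mathcal B$ acts freely on the corresponding fiber. We call such torsors *free*. Since $H^2(B;\Lambda)=0$, we have an exact sequence
$$H^1(B;\Lambda)^\sigma\to H^1(\mathcal B;\mathcal J)\xrightarrow{\ c\ }H^2(\mathcal B;\mathcal H)\to0.\tag{3.3.1}$$
The first term is a vector space. Hence free torsors with the same class $c$ give deformation equivalent surfaces.

The group $H^2_c(\mathcal B\smallsetminus Z;\mathcal H)$ is the group of coinvariants of the monodromy, twisted by the orientation character. It vanishes by 3.2.1. Also $H^3_c=0$. Therefore
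$$H^2(\mathcal B;\mathcal H)=H^2(Z;\mathcal H).\tag{3.3.2}$$
At a point $b$ with local group $\Gamma$, the group $H^2(\Gamma;\mathcal H_b)=H^1(\Gamma;J_b)$ classifies the affine action of $\Gamma$ on the fiber. We examine the components of $Z$.

*Cone points.* The generator of $\mathbb Z/m$ acts by a translation, and the action is free when this translation has order $m$. By 3.2.1, moving the marked point around singular fibers realizes all of $SL_2(\mathbb Z)$ on this translation. This action is transitive on translations of order $m$, and the other summands of (3.3.2) are unaffected.

*The mirror.* Here $\mathcal H_b=\mathbb Z_+\oplus\mathbb Z_-$, where reflections act by the indicated signs and rotations act trivially. For every local group, $H^1(\Gamma;\mathcal H_b)=\mathbb Z/2$, and restriction to a reflection is an isomorphism. The Leray sequence for the map from $C$ to its underlying circle gives
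$$0\to\mathbb Z/2\to H^2(C;\mathcal H)\to\{\text{compatible collections of local classes}\}\to0.$$
Denote by $\eta$ the nonzero element of the kernel.

A reflection has exactly one free class, represented by $(x,y)\mapsto(x+\frac12,-y)$. At a corner of order $m$, all reflections must be free, so the generating rotation acts by a translation $(0,y_0)$. Freeness then means $y_0=a'/m$ with $a'$ prime to $m$. The rotation number is $\pm a/m$, where $aa'\equiv1\bmod m$ and the sign is fixed by the orientation conventions. So the free local classes at a corner correspond bijectively to the rotation numbers.

In particular, the group (3.3.2) is finite. Each class $c$ is therefore represented by a cocycle of torsion sections, i.e., one with values in $\mathcal H\otimes\mathbb Q/\mathbb Z$. Such a cocycle extends uniquely along any path of configurations. The surface it defines is projective, because multiplication by the order of the cocycle gives a generically finite meromorphic map onto $J$.

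### 3.4. Crossing a wall

**3.4.1. Lemma.** *Free torsors with classes $c$ and $c+\eta$ give deformation equivalent surfaces.*

*Proof.* Choose $g_2>0$ and $g_3$ so that $\Delta\ge0$ on $B_{\mathbb R}$, with a single real zero $b$, which is double. Such pairs form a real hypersurface, so by the codimension count in 3.2.1 we may take the other zeros to be simple. Place the marked points away from the zeros. Changing the sign of $g_3$ if necessary, assume that the node over $b$ has real tangents.

By 3.2.1 and 3.3, it suffices to prove the lemma for $(g_2,\lambda g_3)$ with $\lambda<1$ close to $1$. Near $b$ this family is the Tate curve $\mathbb C^*/q^{\mathbb Z}$ with the involution $z\mapsto\bar z$. By the Morse lemma with parameters, we may write
$$q=u^2+s^2,$$
where $u$ is a real local coordinate on $B$ and $\lambda=\lambda(s^2)$.

Over a small disc $|u|<\rho$, glue the charts
$$\{v_nw_n=u+(-1)^nis\},\qquad n\in\mathbb Z,$$
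by $w_nv_{n+1}=1$. Let $\sigma$ take the $n$-th chart to the next by complex conjugation. The quotients $Y_s$ by $\sigma^2$ form a smooth family of elliptic fibrations, and $Y_0$ has a fiber of type $\mathrm I_2$. In the coordinate $z=v_0$, for real $s$,
$$\sigma(u,z)=(\bar u,(\bar u+is)\bar z),\qquad \sigma^2(u,z)=(u,qz).$$
Thus $Y_s$ has the required real Jacobian. The involution is free. On a smooth real fiber it multiplies $|z|$ by $\sqrt q$. On the $\mathrm I_2$ fiber it exchanges the two components and the two nodes.

Over the complement of $\{|u|\le\rho/2\}$, use a torsion cocycle representing $c$. This piece is defined for all small $s$ and depends only on $s^2$.

The annulus $\rho/2<|u|<\rho$, taken modulo conjugation, has orbifold group $\mathbb Z/2*\mathbb Z/2$. A torsor over it is thus determined by the local classes of the two reflections. The same holds over the product of the annulus and a small complex $s$-disc, which is Stein. Both our torsors are free, so they are isomorphic there. Gluing gives a deformation $X_s$ of empty real surfaces.

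For $s>0$, the surfaces $X_s$ and $X_{-s}$ have the same configuration and the same local classes as $c$. They are identified outside the disc. Let $I$ be a real segment through $b$ with ends in the annulus. The difference of their classes comes from $H^2(I,\partial I;\mathcal H)=\mathbb Z/2$, whose generator maps to $\eta$. If this relative class vanished, the identification over $\partial I$ would extend to a continuous equivariant isomorphism of torsors over $I$.

Each real fiber of $Y_s$ contains exactly two $\sigma$-invariant orbits of $\mathbb R_{>0}/q^{\mathbb Z}$, namely the circles
$$\arg z=\tfrac12\arg(u+is)\bmod\pi.$$
As $u$ runs through $I$ from right to left, these circles turn by nearly $\pi/2$ in $Y_s$ and by nearly $-\pi/2$ in $Y_{-s}$. The identification over $\partial I$ tends to the identity as $s\to0$, so it cannot extend. The classes of $X_{\pm s}$ are therefore $c$ and $c+\eta$, in some order. ∎

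**3.4.2. Theorem.** *Every symbol is realized by a generic projective surface. Generic surfaces with the same symbol are deformation equivalent.*

*Proof.* For existence, choose a configuration and free local classes with the prescribed rotation numbers. Apply (3.3.1) and (3.3.2), using a torsion cocycle.

Given two surfaces with the same symbol, identify their bases and their bundles $\Lambda$ so that the sequences $(\alpha_k)$ match. By 3.2.1 and 3.3, we can deform them until they have the same configuration and the same local classes. Their classes $c$ then coincide or differ by $\eta$. Now apply (3.3.1) and 3.4.1. ∎

## 4. Signs of real Seiberg–Witten invariants

In this section $d$ is even and $r\ge1$. The surface $X$ is a generic projective surface as above, possibly blown up at distinct pairs of conjugate points off the multiple fibers. Fix an orientation of $\Lambda_{\mathbb R}$.

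Let $F_1,\dots,F_r$ be the real multiple fibers, and write $\alpha_k=a_k/m_k$ with $0<a_k<m_k$. Put $A_k=\mathcal O(F_k)$. Let $G\subset\operatorname{Pic}X\subset H^2(X;\mathbb Z)$ be the group generated by the $A_k$, and let
$$\Pi=\Bigl\{\textstyle\sum_{k\le r} i_kF_k\Bigm|0\le i_k<m_k\Bigr\}.$$
Each $E\in G$ is uniquely of the form $\pi^*\mathcal O(j)\otimes\mathcal O(D)$ with $D\in\Pi$, and $\chi(E)=d$.

### 4.1. Orientations

The canonical spin$^c$ structure $\mathfrak s$ of $X$ is Real. For a smooth Real bundle $V$, the Dirac operator of $\mathfrak s\otimes V$ restricts to a real Fredholm operator on invariant spinors, of index $\chi(V)$. Let $o(V)$ be the set of the two orientations of its determinant line. It does not depend on the metric or connection.

One has $o(V\oplus V')=o(V)\cdot o(V')$, and the order of the factors is immaterial if one index is even. By 2.1.1, the automorphisms of $E\in G$ act trivially on $o(E)$, since $d$ is even.

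The anti-invariant self-dual harmonic forms make up a space of dimension $p_g+1=d\ge2$. Fix an orientation of it. We use the following fact from [TW, Na1, Ba]. For $E\in G$, the Real Seiberg–Witten moduli space of $\mathfrak s\otimes E$ has dimension zero. As $b_1=0$ and $\chi(E)$ is even, it is oriented by a choice of $o\in o(E)$. The signed count $\operatorname{SW}(E,o)$ is independent of the metric and perturbation, and changes sign with $o$.

Let $A$ be one of the $A_k$. A *relation* for $A$ is an isomorphism of smooth Real bundles
$$\Phi\colon A\oplus A^{-1}\oplus W\to\mathcal O\oplus\mathcal O\oplus W.$$
Tensoring with $E$ and cancelling $o(EW)$, we obtain a bijection
$$\Phi_E\colon o(EA)\cdot o(EA^{-1})\to o(E)\cdot o(E)=\{\pm1\}.$$

**4.1.1. Lemma.** *For two relations $\Phi,\Phi'$ for $A$, the ratio $\Phi_E/\Phi'_E$ is independent of $E\in G$.*

*Proof.* After stabilization, the relations differ by an automorphism $g$ of a trivial Real bundle $U$. The ratio is the sign $\epsilon(E)$ by which $g$ acts on $o(UE)$. It suffices to show that $\epsilon(EA_k)=\epsilon(E)$ for each $k$.

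A constant real matrix acts trivially, because $\chi(E)$ is even. Applying 2.1.1 to $\det g$, we may therefore assume that $g$ takes values in a special unitary group. This group is 2-connected, and $\sigma$ acts freely on the surface $F_k$. Hence $g|_{F_k}$ is equivariantly null-homotopic. After a homotopy, $g=1$ on an invariant neighborhood $T$ of $F_k$.

Off $F_k$, identify $E$ with $EA_k$ by the canonical section. Let $R$ be the rotation of $E\oplus EA_k$ through an invariant angle function equal to $0$ near $F_k$ and to $\pi/2$ outside $T$. It is a globally defined Real automorphism, and it conjugates $g\oplus1$ to $1\oplus g$ on $UE\oplus UEA_k$. So the two signs agree. ∎

### 4.2. Holomorphic orientations

For a Real coherent sheaf $\mathcal F$, let $o(\mathcal F)$ be the set of orientations of the real part of $\det R\Gamma(X;\mathcal F)$. For a vector bundle this agrees with 4.1 by Hodge theory. We use two standard properties.

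- The determinant is multiplicative in exact sequences, compatibly with filtrations and families [KM]. All Euler characteristics below are even, so permuting factors introduces no signs.
- In a holomorphic family of vector bundles, it is continuously isomorphic to the determinant line of the Dirac operators [BGS].

Apply the second property to the family obtained by scaling an extension class. It shows that an exact sequence of bundles and a smooth Real splitting of it give the same identification of orientations.

Consider the bundles $P_t$ on $F_k$. Realize $P_t$ by the operator $\bar\partial+t\xi$, where $\xi$ is a harmonic form representing a positive element of $\Lambda_{\mathbb R}$. For $t\notin\mathbb Z$ the bundle $P_t$ is acyclic, which gives a canonical element $u(t)\in o(P_t)$.

Near $t=0$, the cohomology is computed by the complex
$$H^0(\mathcal O_{F_k})\xrightarrow{\ t\xi\ }H^1(\mathcal O_{F_k}).$$
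Hence $u(t)$ changes sign as $t$ passes an integer. Define $u$ at the integers as the limit from the right. Then
$$\text{continuation from $t$ to $t'$ takes $u(t)$ to }(-1)^{\lfloor t'\rfloor-\lfloor t\rfloor}u(t').\tag{4.2.1}$$

The element $u(0)$ orients $\det R\Gamma(\mathcal O_{F_k})=\Lambda_{b_k}^{-1}$ by a fixed rule in terms of the orientation of $\Lambda_{\mathbb R}$. Use the same rule to orient $\det R\Gamma(\mathcal O_{\pi^*b})=\Lambda_b^{-1}$ for all $b\in B_{\mathbb R}$.

We now define $n(E)\in o(E)$ for every $E\in G$. Choose $n(\mathcal O)$ arbitrarily. The sequences
$$0\to\pi^*\mathcal O(j-1)\to\pi^*\mathcal O(j)\to\mathcal O_{\pi^*b}\to0\tag{4.2.2}$$
then determine all $n(\pi^*\mathcal O(j))$. By continuity the result is independent of $b\in B_{\mathbb R}$.

For $D\in\Pi$, the sheaf $\mathcal O_D(D)$ is filtered by the acyclic sheaves $N_k^i$ with $0<i<m_k$. So the inclusion $\pi^*\mathcal O(j)\to\pi^*\mathcal O(j)(D)$ is an isomorphism on cohomology. We use it to transport $n$.

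**4.2.3. Lemma.** *Let $E=\prod A_k^{p_k}$. For the sequence $0\to EA_k^{-1}\to E\to P_{p_k\alpha_k}\to0$, one has*
$$n(E)=n(EA_k^{-1})\cdot u(p_k\alpha_k).$$

*Proof.* If $m_k\nmid p_k$, both orientations are transported from the same $\pi^*\mathcal O(j)$, and the quotient is acyclic. If $m_k\mid p_k$, the sequence (4.2.2) with $b=b_k$ maps to the given one, and all three maps are isomorphisms on cohomology. ∎

**4.2.4. Proposition.** *The numbers $\operatorname{SW}(\mathcal O(D),n(\mathcal O(D)))$, $D\in\Pi$, are all equal to $1$ or all equal to $-1$.*

*Proof.* Put $E=\mathcal O(D)$. Use an invariant Kähler metric, and perturb the equations by a large multiple of the Kähler form. Solutions then correspond to effective divisors in $|D|$, and Real solutions to real divisors [FM2, Na2]. Since $h^0(E)=1$, there is exactly one Real solution up to gauge. Its spinor is a holomorphic section $\psi$ with divisor $D$.

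The gauge-fixed linearization acts on $\Omega^{0,1}\oplus\Omega^{0,0}(E)\oplus\Omega^{0,2}(E)$. Up to positive normalizing constants, it is the Real part of the operator
$$T_t(a,\phi_0,\phi_2)=\bigl(\bar\partial^*a-t\bar\psi\phi_0,\ \ \bar\partial a-t\bar\psi\phi_2,\ \ \bar\partial\phi_0+\bar\partial^*\phi_2+ta\psi\bigr)$$
at $t=1$. This operator is the differential plus its adjoint on the cone of the map $t\psi\colon\Omega^{0,*}\to\Omega^{0,*}(E)$. For $t>0$ the cone computes $H^*(\mathcal O_D(D))=0$, so $T_t$ is invertible.

The solution is therefore regular, and its sign is found by continuing the canonical orientation of $\det T_t$ to $t=0$. There the kernel is $H^0(E)\oplus H^2(E)$ and the cokernel is $H^0(\mathcal O)\oplus H^2(\mathcal O)$. The derivative of $T_t$ induces between them minus the adjoint of the isomorphism $\psi_*$. By definition $n(E)=\psi_*n(\mathcal O)$, so the sign is independent of $D$. ∎

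### 4.3. Second differences

Put
$$e_k(p)=\lfloor(p+1)\alpha_k\rfloor-\lfloor p\alpha_k\rfloor\in\{0,1\}.$$
This function has period $m_k$.

**4.3.1. Proposition.** *There is a relation $\Phi$ for $A_k$ such that, for all $E=\prod A_l^{p_l}\in G$,*
$$\Phi_E\bigl(n(EA_k)\cdot n(EA_k^{-1})\bigr)=(-1)^{e_k(p_k)}.$$

*Proof.* Write $A,\alpha,p$ for $A_k,\alpha_k,p_k$. Take a Real line bundle $H$ on $X$ of degree at least two on $F_k$. Choose a Real holomorphic frame of the spaces $H^0(F_k;P_t\otimes H)$ for $t$ near $[0,\alpha]$. It gives a family of exact sequences
$$0\to V_t\to W\to P_t\to0,$$
where $W$ is a sum of copies of $H^{-1}$ and $V_t$ is locally free. Adding a copy mapped by zero if necessary, we make the number of copies even. Then $\chi(EW)$ and $\chi(EV_t)$ are even.

Let $Q_0$ be the fiber product of $W$ and $\mathcal O$ over $P_0=\mathcal O_{F_k}$. It is an extension of $\mathcal O$ by $V_0$, and also of $W$ by $A^{-1}$. Similarly, the fiber product $Q_1$ of $W$ and $A$ over $P_\alpha=N_k$ is an extension of $A$ by $V_\alpha$, and also of $W$ by $\mathcal O$. Smooth Real splittings and a trivialization of the family $V_t$ give a relation
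$$\Phi\colon A\oplus A^{-1}\oplus W\cong A\oplus V_0\oplus\mathcal O\cong A\oplus V_\alpha\oplus\mathcal O\cong\mathcal O\oplus\mathcal O\oplus W.$$

Fix $w\in o(EW)$ and define $v_t\in o(EV_t)$ by $v_t\cdot u(p\alpha+t)=w$. Both extensions describing $Q_0$ refine to filtrations with the same factors $V_0$, $A^{-1}$, $P_0$, and likewise for $Q_1$. By 4.2.3 and (4.2.1), the three isomorphisms act as follows:
$$n(EA^{-1})\,w\mapsto v_0\,n(E),\qquad v_0\mapsto(-1)^{e_k(p)}v_\alpha,\qquad n(EA)\,v_\alpha\mapsto n(E)\,w.$$
Their composition gives the formula. ∎

## 5. Proof of the Main Theorem

### 5.1. Smooth invariance of the symbol

Let $X,X'$ be generic projective surfaces, possibly blown up as in Section 4, with $d$ even. We now allow $r=0$. Let $f\colon X\to X'$ be an equivariant diffeomorphism. Both signatures are negative, so $f$ preserves orientation and $d=d'$.

**5.1.1. Lemma.** *One can choose $f$ and number the multiple fibers so that $f^*\mathfrak s'\cong\mathfrak s$ and $f^*[F_k']=[F_k]$. This correspondence preserves multiplicities and reality, and $B_{\mathbb R}$ is empty if and only if $B'_{\mathbb R}$ is. If some real multiplicity exceeds $2$, it also preserves the cyclic order of the real multiple fibers up to reversal.*

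*Proof.* Let $C_i$ be the exceptional curves. Since $p_g>0$, the spin$^c$ structures with nonzero ordinary Seiberg–Witten invariant are, by [FM2], exactly
$$\mathfrak s\otimes\mathcal O\Bigl(jF+\sum i_kF_k+\sum_{i\in I}C_i\Bigr),\qquad0\le j\le d-2,\quad0\le i_k<m_k.$$
Here $k$ runs over all multiple fibers and $I$ is any set of exceptional curves.

The convex hull of their real Chern classes is a parallelepiped with one structure at each vertex. Thus $f^*\mathfrak s'$ is a vertex, and its set $I$ is $\sigma$-invariant. The involution $\sigma$ exchanges opposite vertices. The reflection in $[C_i]$ is realized by a diffeomorphism supported near $C_i$, which can be performed equivariantly near $C_i$ and $\sigma C_i$. Composing $f$ with such maps, we obtain $f^*\mathfrak s'\cong\mathfrak s$.

Now $f^*$ matches the unique edges of square zero at these vertices. Hence it matches the sets of classes $jF+\sum i_kF_k$. Counting them gives $\prod m_k=\prod m_k'$.

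If this product exceeds $1$, the $[F_k]$ are exactly the nonzero classes in the set that are not sums of two nonzero ones, because $h^0(\mathcal O(F_k))=1$. So $f^*[F'_k]=[F_k]$ after renumbering. The relations $m_k[F_k]=[F]$ show that the multiplicities are proportional, hence equal. If the product is $1$, then $[F]$ is the only indecomposable class. In either case $f^*[F']=[F]$.

The fiber $F_k$ is real if and only if $\sigma^*[F_k]=-[F_k]$. By 2.1.1, the set $B_{\mathbb R}$ is nonempty if and only if the smooth bundle $\mathcal O(F)$ admits a Real structure. Both conditions are preserved by $f$.

The cyclic order needs an argument only if $r\ge4$. Under our assumption, $\mathcal B$ is then hyperbolic, with orbifold group $\pi_1(X/\sigma)$. By Macbeath's theorem [Ma], the isomorphism $f_*$ of these groups is induced by a homeomorphism $\mathcal B\to\mathcal B'$. This homeomorphism preserves the cyclic order of the corners up to reversal.

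The class $[F_k]$ comes from an orbifold line bundle on the base. It therefore lies in $H^2(\pi_1X;\mathbb Z)\subset H^2(X;\mathbb Z)$, and it restricts nontrivially to the rotation group of $b_l$ exactly when $l=k$. So the homeomorphism takes $b_k$ to $b_k'$. ∎

**5.1.2. Proposition.** *The surfaces $X$ and $X'$ have the same symbol.*

*Proof.* If all real multiplicities equal $2$, or $r=0$, this is contained in 5.1.1. Otherwise let $m_1\ge3$. We must show that the rotation numbers agree up to a common sign.

By 5.1.1 and 2.1.1, the map $f$ identifies the Real spin$^c$ structures, the Real bundles $A_k$, the groups $G$, and the sets $o(E)$. Define $\delta\colon G\to\mathbb Z/2$ by
$$n'(E)=(-1)^{\delta(E)}n(E).$$
By 4.2.4, $\delta$ is constant on $\Pi$, and we may assume that it vanishes there. Propositions 4.3.1 for $X$ and $X'$, together with 4.1.1, give constants $c_k\in\mathbb Z/2$ such that
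$$\delta(EA_k)+\delta(EA_k^{-1})=e_k(p_k)+e_k'(p_k)+c_k\qquad\text{for all }E\in G.\tag{5.1.3}$$

Take $E=A_1^p$ with $1\le p\le m_1-2$. The left side vanishes, so on this range either $e_1'=e_1$ throughout or $e_1'=1-e_1$ throughout. Since
$$\sum_{p=1}^{m_1-2}e_1(p)=a_1-1,$$
we get $a_1'=a_1$ or $a_1'=m_1-a_1$. In the second case, reverse the orientation of $\Lambda'_{\mathbb R}$ and start again. Thus we may assume that $\alpha_1'=\alpha_1$.

Now $e_1'=e_1$ everywhere, and taking $E=A_1$ gives $c_1=0$. By (5.1.3), $\delta$ is invariant under multiplication by $A_1^2$. Since $A_k^{m_k}=A_1^{m_1}$, every element of $G$ differs from some $\mathcal O(D)$, $D\in\Pi$, by an even power of $A_1$. Hence $\delta=0$ on all of $G$.

It follows that $e_k(p)+e_k'(p)=c_k$ for all $k$ and $p$. Taking $p=0$ gives $c_k=0$, so $e_k'=e_k$. Summing over a period gives $a_k'=a_k$. ∎

### 5.2. Proof of the theorems

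*Proof of Theorem 1.2.* By 3.1.1 and 3.4.2, it remains to show that deformation equivalent generic surfaces have the same symbol. We may take them projective. For even $d$ the claim follows from 5.1.2.

Let $d$ be odd, so that $B_{\mathbb R}\ne\varnothing$. Since the pencil deforms with the surface, only the sequence $(\alpha_k)$ is in question. Pull $X$ back by the double covering of $B$ branched at two conjugate regular values, with the real structure whose real circle doubly covers $B_{\mathbb R}$. The result is an empty real surface with $\chi(\mathcal O)=2d$ and the same sequence $(\alpha_k)$.

The branch points vary in a connected set and can be carried along a deformation of $X$. So the deformation class of the pull-back depends only on that of $X$, and the even case applies. ∎

*Proof of Theorem 1.1.* Deformation equivalent real surfaces are equivariantly diffeomorphic. For the converse, the two surfaces have the same Kodaira dimension [FM2]. If they are rational, apply [DK2].

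In Kodaira dimension zero, the minimal models are both $K3$ or both Enriques surfaces, according to $\pi_1$. Each kind has a single empty deformation class [Ni, DK1].

In Kodaira dimension one, use 3.1.1 and 3.4.2 to deform both surfaces to those considered in 5.1. Their symbols agree by 5.1.2, so their minimal models are deformation equivalent by 3.4.2.

In the last two cases the Euler characteristic determines the number of blow-ups, and 2.1 completes the proof. ∎

*Proof of Corollary 1.3.* The unique multiple fiber is real. The symbol thus reduces to a rotation number $\pm a/m$, which gives $\varphi(m)/2$ classes. A diffeomorphism of quotients lifts to an equivariant diffeomorphism, so the quotients are pairwise non-diffeomorphic by 1.1.

The surface $X$ is simply connected and spin, since $K_X=(m-1)F_1$. Its quotient has $\pi_1=\mathbb Z/2$, Euler characteristic $12$, and signature $-8$. By Rokhlin's theorem the quotient is not spin. Its class $w_2$ vanishes on the universal covering, so it is the reduction of a torsion class. The intersection form is therefore even, and hence equal to that of an Enriques surface.

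By [HK], closed oriented 4-manifolds with finite cyclic fundamental group are classified up to homeomorphism by that group, the intersection form, the $w_2$-type, and the Kirby–Siebenmann invariant. All of these agree with those of an Enriques surface. ∎

*Remark.* The parity assumption in 1.1 enters because the gauge transformation $-1$ acts on $o(E)$ by $(-1)^d$. For odd $d$ only the count modulo two survives, and for $D\in\Pi$ it does not depend on the rotation numbers. A small undecided case is $d=3$ with one fiber of multiplicity $5$. By 1.2, the rotation numbers $\frac15$ and $\frac25$ give different deformation classes; we do not know whether the quotients are diffeomorphic.
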